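\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\I}{\mathbf I}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\title{A sharp stability criterion for multi-dimensional Markov-modulated Markov chains, with application to parallel queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Markov chain $(X^t,Y^t)$ in which an ergodic environment $X$ modulates the $M$ coordinates of $Y$. Suppose that the $i$th coordinate, when large, has averaged drift at most $-\varepsilon_i<0$, and that its mean grows at rate at most $\beta_i$, uniformly in the initial value of $Y$. Foss, Shneer and Tyurlikov proved positive recurrence when all $\beta_i$ vanish and the increments are bounded in mean. We prove it whenever
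\[
\sum_{i=1}^M\frac{\beta_i}{\beta_i+\varepsilon_i}<1,
\]
and show that, in every environment, the chain may be transient as soon as this inequality fails. The theorem needs no bound on absolute increments and gives the optimal linear bound on mean hitting times. It allows unbounded drifts, and environments that are periodic or only asymptotically autonomous. We also bound $\beta_i$ by a one-step quantity that measures the failure of uniform integrability at low levels, and apply the results to parallel queues.
\end{abstract}

\section{Introduction}

We ask when a Markov chain is stable if each of its coordinates drifts downwards on average. The chain has the form $Z^t=(X^t,Y^t)$, $t=0,1,\ldots$. In the basic case the environment $\{X^t\}$ is a positive Harris chain in its own right, with stationary distribution $\pi$ and a positive recurrent small set $V$. The size of $Y^t$ is measured by non-negative test functions $L_i^t=L_i(Y^t)$, $i=1,\ldots,M$. When $L_i^t$ is large, its drift is asymptotically at most $f_i(X^t)$, where $\varepsilon_i=-\int f_i\,d\pi>0$. Queues whose service rates depend on other queues provide typical examples (see, e.g., \cite{BJL,FST}).

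Foss, Shneer and Tyurlikov \cite[Theorems 1 and 2]{FST} proved positive recurrence in this setting for an aperiodic environment, assuming that
\begin{equation}\label{L1}
\sup_z\E_z|L_i^1-L_i^0|<\infty,\qquad i=1,\ldots,M.
\end{equation}
For $M\ge2$ they also assumed (their condition $\widetilde{B3}$) that
\begin{equation}\label{growth}
\limsup_{t\to\infty}\frac1t\sup_{x\in V,\,y}\E_{x,y}(L_i^t-L_i^0)\le\beta_i
\end{equation}
holds with $\beta_i=0$ for every $i$. Kapodistria and Shneer \cite{KS} later considered the case $M=1$ on $\mathbb Z_+^2$, with bounded downward jumps of $Y$ and an environment that is autonomous only above a fixed level.

It is natural to hope that $\widetilde{B3}$ is superfluous. It is not, even without an environment. Let a chain on $\mathbb Z_+^2$ move from $(n,0)$, $n\ge1$, to $(0,n+1)$ with probability $2/(n+1)$ and to $(n+1,0)$ otherwise, and symmetrically from $(0,n)$. From any other state, let each positive coordinate decrease by one. Every positive coordinate has drift $-1$ and \eqref{L1} holds, but on the axes the sum of the coordinates increases at every step. The mechanism is borrowed from a one-dimensional time-inhomogeneous example of Sudan, reported by Pemantle and Rosenthal \cite[Section 3]{PR}, in which the mean grows linearly despite a negative drift.

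Our aim is to find exactly how much growth can be allowed. The answer is
\begin{equation}\label{rho}
\rho:=\sum_{i=1}^M\frac{\beta_i}{\beta_i+\varepsilon_i}<1.
\end{equation}
For $M=1$ this is no restriction, and for $M=2$ it reads $\beta_1\beta_2<\varepsilon_1\varepsilon_2$. Informally, the $i$th term is the largest fraction of time that coordinate $i$ can spend at very high levels. If $\rho\ge1$, the coordinates can take turns in keeping the chain away from the origin. Condition \eqref{rho} is thus the exact condition on the data that guarantees stability. A particular chain may of course be stable without it.

The usual fluid-limit argument \cite{Dai} is not suited to this problem, since jumps of the order of the current level survive the scaling. We follow the scheme of \cite{FST}, which applies a state-dependent drift criterion (see \cite{FK}) with one step outside $V$ and many steps on $V$. We add three things to it. The weights $1/(\beta_i+\varepsilon_i)$ produce the threshold. A logarithmic term in the Lyapunov function removes the need for \eqref{L1}. An average over many widely separated levels reduces \eqref{growth} to a one-step condition.

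Section 2 contains the criterion (Theorem 1), which includes Theorems 1 and 2 of \cite{FST}, and the proof of its sharpness (Theorem 2). In Section 3 we turn to parallel queues with state-dependent arrivals, where the same threshold appears although no queue falls by more than one per step. A standard fact on Harris chains is proved in the Appendix.

\section{Stability under averaged drift conditions}

Let $Z^t=(X^t,Y^t)$ be a time-homogeneous Markov chain on a product $\X\times\Y$ of spaces with countably generated sigma-algebras. All sets and functions are measurable. We write $\P_z$ and $\E_z$ for the chain started at $z=(x,y)$. For a signed measure $\nu$, put $\nu g=\int g\,d\nu$ and $\|\nu\|=\sup_{|g|\le1}|\nu g|$.

Fix $V\subset\X$ and $L_1,\ldots,L_M:\Y\to[0,\infty)$. The space $\Y$ need not be a product. Let
\begin{gather*}
|y|=\sum_iL_i(y),\qquad D_N=V\times\{y:|y|\le N\},\\
\tau=\min\{t\ge1:X^t\in V\},\qquad \sigma_N=\min\{t\ge0:Z^t\in D_N\}.
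\end{gather*}
As in \cite{FST}, a set is \emph{positive recurrent} if the time of the first visit to it after time $0$ is a.s.\ finite from every state, and has bounded mean over initial states in the set.

\subsection{Conditions and one-dimensional estimates}

We make the following assumptions on the environment.

\medskip\noindent
$A1.$ There is a transition kernel $Q$ on $\X$ for which $V$ is positive recurrent, and $Q^m(x,\cdot)\ge\alpha\varphi(\cdot)$ for all $x\in V$. Here $m\ge1$, $\alpha\in(0,1)$ and $\varphi$ is a probability measure.

\medskip
The $Q$-chain is then positive Harris, possibly periodic, with a stationary distribution $\pi$. From any initial distribution, the Ces\`aro averages of its distributions converge to $\pi$ in total variation, and time averages of bounded functions converge a.s. Moreover, Kac's formula $\pi k=\int_V\pi(dx)\E^Q_x\sum_{t<\tau}k(X^t)$ holds for $k\ge0$. For these facts see \cite[Chapters 9, 10, 13, 17]{MT}. We also need
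\begin{equation}\label{cesaro}
\sup_{x\in V}\Big\|\frac1T\sum_{t<T}Q^t(x,\cdot)-\pi\Big\|\to0,\qquad T\to\infty,
\end{equation}
which is proved in the Appendix.

\medskip\noindent
$A2.$ For all $(x,y)$, we have $\|\P_{x,y}(X^1\in\cdot)-Q(x,\cdot)\|\le\gamma(|y|)$, where $\gamma$ is bounded and $\gamma(l)\downarrow0$ as $l\to\infty$. We call $X$ \emph{autonomous} if $\gamma\equiv0$.

\medskip\noindent
$A3.$ The time $\tau$ is a.s.\ finite from every state. For a function $F:\X\to[1,\infty)$ with $\pi F<\infty$, the sum $S=\sum_{t<\tau}F(X^t)$ satisfies
\[
b:=\sup_{z\in V\times\Y}\E_zS<\infty.
\]
If $X$ is not autonomous, the laws of $S$ under $\P_z$, $z\in V\times\Y$, are also uniformly integrable.

\medskip
Our drift condition is as follows.

\medskip\noindent
$B.$ For each $i$ and all $(x,y)$,
\[
\E_{x,y}(L_i^1-L_i^0)\le f_i(x)+h_i(x,L_i(y)),
\]
where $h_i(x,l)\downarrow0$ as $l\to\infty$ for each $x$, $|f_i|+h_i(\cdot,0)\le F$, and $\varepsilon_i:=-\pi f_i>0$.

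\begin{remark}
In \cite{FST} the environment is autonomous and $F$ may be taken constant, so that A3 follows from A1. For autonomous $X$ and any $\pi$-integrable $F$, A3 holds after replacing $V$ by an $F$-regular subset of positive measure \cite[Chapter 14]{MT}. Condition A2 extends the eventual autonomy of \cite{KS}. At low levels, \cite{KS} bounds the jumps of $X$ whereas we bound its return times, so the two sets of hypotheses are not nested.
\end{remark}

Let $s(z)=\E_zS$. Put $W(z)=0$ if $x\in V$, and $W(z)=s(z)\le\infty$ otherwise. By the Markov property,
\begin{equation}\label{W1}
\E_zW(Z^1)+F(x)=s(z)=W(z)+\I_V(x)s(z).
\end{equation}
Hence, for $z\in V\times\Y$,
\begin{equation}\label{WT}
\E_zW(Z^T)+\E_z\sum_{t<T}F(X^t)=\E_z\sum_{t<T}\I_V(X^t)s(Z^t)\le bT.
\end{equation}
For such $z$, condition B makes $L_i^t-\sum_{k<t}F(X^k)$ a supermartingale, and so
\begin{equation}\label{crude}
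\E_z(L_i^T-L_i^0)\le bT.
\end{equation}

The following notation lets us treat both kinds of environment at once. If $X$ is autonomous, call every sequence $z_n\in V\times\Y$ \emph{$T$-admissible}. Otherwise, call it so if $\min_{t\le T}|Y^t|\to\infty$ in $\P_{z_n}$-probability. In both cases,
\begin{equation}\label{adm}
\E_{z_n}\sum_{t<T}\gamma(|Y^t|)\to0,\qquad n\to\infty.
\end{equation}
For random variables $\xi_T$, write $\xi_T\preceq c$ if, for each $\delta>0$ and all large enough $T$, every $T$-admissible sequence satisfies $\limsup_n\E_{z_n}\xi_T\le(c+\delta)T$. Such relations may be added and multiplied by positive constants, and one may pass to the limit in $c$. For autonomous $X$, the relation simply says that $\limsup_TT^{-1}\sup_{z\in V\times\Y}\E_z\xi_T\le c$.

\begin{lemma}\label{env}
Under conditions A, we have $W(Z^T)\preceq0$, and $\sum_{t<T}k(X^t)\preceq\pi k$ whenever $|k|\le CF$ for some constant $C$.
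\end{lemma}

\begin{proof}
Along a $T$-admissible sequence, A2 and \eqref{adm} give $\|\P_{z_n}(X^t\in\cdot)-Q^t(x_n,\cdot)\|\to0$ for $t\le T$. For bounded $k$, the second claim therefore follows from \eqref{cesaro}. Next we show that
\begin{equation}\label{tail}
W(Z^T)+\sum_{t<T}(F(X^t)-K)^+\preceq\delta_K,\qquad\text{where }\delta_K\to0\text{ as }K\to\infty.
\end{equation}
If $X$ is autonomous, $s$ depends only on $x$. By \eqref{WT}, the left side then has the same mean as $\sum_{t<T}(\I_Vs-F\wedge K)(X^t)$. The function in this sum is bounded, and its $\pi$-mean is $\pi(F-K)^+$ by Kac's formula. If $X$ is not autonomous, split the trajectory at its visits to $V$. Since $\tau\le S$, the mean of the left side is at most
\[
\sum_{j=1}^T\sup_{z\in V\times\Y}\E_z(S;\,S>j)+T\sup_{z\in V\times\Y}\E_z(S-K)^+,
\]
where the $j$th term accounts for $T-j$ being the last visit before $T$. Uniform integrability gives \eqref{tail}.

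The first claim follows from \eqref{tail}. For the second, use $k\le k_K+C(F-K)^+$, where $k_K$ is $k$ truncated at $\pm CK$, and let $K\to\infty$.
\end{proof}

Without \eqref{L1}, a large coordinate may fall to a bounded level in one step with non-vanishing probability, and then lose its negative drift. The next lemma shows that in this case its logarithm has a very large negative drift.

\begin{lemma}\label{large}
Assume A and B, and fix $i$ and $\eta>0$. For all large enough $T$, every sequence $z_n\in V\times\Y$ with $L_i(y_n)\to\infty$ has at least one of the following properties:
\begin{itemize}
\item[(i)] it is $T$-admissible, and $\limsup_n\E_{z_n}(L_i^T-L_i^0)\le(-\varepsilon_i+\eta)T$;
\item[(ii)] $\liminf_n\E_{z_n}\big(\log(1+L_i^T)-\log(1+L_i^0)\big)=-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $i$. By dominated convergence, there is $K$ such that $k=f+h(\cdot,K)+(F-K)^+$ has $\pi k<-\varepsilon+\eta$. Since $h\le F$,
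\[
\E_z(L^T-L^0)\le\E_z\sum_{t<T}k(X^t)+KT\,\P_z\big(\min_{t\le T}L^t\le K\big).
\]
So for all large $T$, Lemma \ref{env} gives (i) for every sequence along which $\min_{t\le T}L^t\to\infty$ in probability.

For any other sequence there are $N$ and $p>0$ such that the event $G=\{\min_{t\le T}L^t\le N\}$ has $\P_{z_n}(G)\ge p$ for infinitely many $n$. Put $l_n=L(y_n)$. The supermartingale property, applied from the first time that $L^t\le N$, and \eqref{WT} give $\E_{z_n}(L^T;G)\le N+bT$. Use $\log(1+L^T)\le L^T$ on $G$, and $\log(1+L^T)\le\log(1+l_n)+L^T/(1+l_n)$ off $G$. With \eqref{crude}, we get for these $n$
\[
\E_{z_n}\log(1+L^T)-\log(1+l_n)\le N+2bT+1-p\log(1+l_n),
\]
which proves (ii).
\end{proof}

\subsection{The multivariate criterion}

We say that \emph{condition C} holds with $\beta_1,\ldots,\beta_M\in[0,\infty)$ if, for each $i$, at least one of the following is true.

\medskip\noindent
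$C1.$ Inequality \eqref{growth} holds.

\medskip\noindent
$C2.$ For all $(x,y)$, we have $\E_{x,y}(L_i^1-L_i^0)^+\le F(x)$ and
\[
\E_{x,y}(L_i^1-K)^+\le u_i(x)+r_i(x,N,K)\qquad\text{whenever }L_i(y)\le N\le K.
\]
Here $u_i$ and $r_i$ take values in $[0,F(x)]$, $\pi u_i\le\beta_i$, and $r_i(x,N,K)\to0$ as $K\to\infty$ for fixed $x$ and $N$.

\medskip
The function $u_i$ bounds the mean carried by arbitrarily large jumps from bounded levels. The case $u_i=0$ corresponds to uniform integrability of these jumps, separately for each $x$ and $N$. By contrast, the sufficient condition $\widehat B$ of \cite{FST} requires the increments at all levels to be dominated a.s.\ by independent, uniformly integrable variables.

\begin{lemma}\label{onestep}
Conditions A, B and C2 imply that $L_i^T-L_i^0\preceq\beta_i$. In particular, if $X$ is autonomous, they imply C1.
\end{lemma}

We postpone the proof until after that of our main result.

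\begin{theorem}\label{main}
Assume A, B and C, and let $\rho=\sum_i\beta_i/(\beta_i+\varepsilon_i)<1$. Then there is $N_0$ such that $D_N$ is positive recurrent for all $N\ge N_0$. Moreover, for each $\delta>0$ there is $C_\delta<\infty$ such that
\begin{equation}\label{hit}
\E_{x,y}\sigma_N\le\frac{1+\delta}{1-\rho}\sum_{i=1}^M\frac{L_i(y)}{\beta_i+\varepsilon_i}+C_\delta,\qquad x\in V,\ y\in\Y,\ N\ge N_0.
\end{equation}
\end{theorem}

If $D_N$ is also petite, the chain is positive Harris \cite{MT}. By \eqref{crude}, condition C1 always holds with $\beta_i=b$. This gives the following corollary, which already contains Theorems 1 and 2 of \cite{FST}.

\begin{cor}
If $M=1$, conditions A and B alone imply that $D_N$ is positive recurrent for large $N$. For general $M$, it suffices in addition that C1 or C2 hold with $\beta_i=0$ for all $i$ but one.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
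Put $w_i=1/(\beta_i+\varepsilon_i)$ and $\omega=\sum_iw_i$. These weights satisfy
\begin{equation}\label{weights}
-w_j\varepsilon_j+\sum_{i\ne j}w_i\beta_i=\rho-1\qquad\text{for every }j.
\end{equation}
Take $\eta>0$ so small that $c=1-\rho-\eta(\omega+Mb+2)>0$. Let $H=\omega+M\eta+1$ and
\[
\Lambda(z)=\sum_iw_iL_i(y)+\eta\sum_i\log(1+L_i(y))+HW(z).
\]
By Jensen's inequality,
\begin{equation}\label{log}
\E_z\big(\log(1+L_i^t)-\log(1+L_i^0)\big)\le\big(\E_z(L_i^t-L_i^0)\big)^+.
\end{equation}
If $x\notin V$, then B, \eqref{W1} and \eqref{log} give
\begin{equation}\label{off}
\E_z\Lambda(Z^1)\le\Lambda(z)-F(x)\le\Lambda(z)-c.
\end{equation}

Now choose $T$ so large that Lemma \ref{large} applies to every coordinate and that, along every $T$-admissible sequence,
\begin{equation}\label{choice}
\limsup_n\E_{z_n}HW(Z^T)\le\eta T,\qquad\limsup_n\E_{z_n}(L_i^T-L_i^0)\le(\beta_i+\eta)T\quad\text{for all }i.
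\end{equation}
This is possible by Lemma \ref{env}, together with C1 or Lemma \ref{onestep}. We claim that, for some $N(\eta)$,
\begin{equation}\label{on}
\E_z\Lambda(Z^T)\le\Lambda(z)-cT\qquad\text{if }x\in V,\ |y|>N(\eta).
\end{equation}
If not, the inequality fails along a sequence $z_n\in V\times\Y$ with $|y_n|\to\infty$. Passing to a subsequence, we may assume that $L_j(y_n)\to\infty$ for some $j$, and apply Lemma \ref{large}. By \eqref{WT}, \eqref{crude} and \eqref{log}, the $T$-step drift of each term of $\Lambda$ is bounded above on $V\times\Y$. So in case (ii) the drift of $\Lambda$ has lower limit $-\infty$, a contradiction. In case (i), the same bounds for the logarithms, \eqref{choice} and \eqref{weights} give
\begin{align*}
\limsup_n\frac{\E_{z_n}\Lambda(Z^T)-\Lambda(z_n)}T
&\le w_j(-\varepsilon_j+\eta)+\sum_{i\ne j}w_i(\beta_i+\eta)+\eta Mb+\eta\\
&=\rho-1+\eta(\omega+Mb+1)<-c,
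\end{align*}
again a contradiction. This proves \eqref{on}.

Let $N\ge N(\eta)$ and $\Lambda(z)<\infty$. Put $t_0=0$, and let $t_{k+1}=t_k+T$ if $X^{t_k}\in V$ and $t_{k+1}=t_k+1$ otherwise. By \eqref{off} and \eqref{on}, the sequence $\Lambda(Z^{t_k})+ct_k$, stopped when $Z^{t_k}\in D_N$, is a non-negative supermartingale. Monotone convergence yields
\begin{equation}\label{bound}
\E_z\sigma_N\le\Lambda(z)/c.
\end{equation}
From any state the chain a.s.\ reaches $V\times\Y$, where $\Lambda$ is finite, and hence it reaches $D_N$. For $z\in D_N$ the mean return time is at most $1+\E_z\Lambda(Z^1)/c$, which is bounded by \eqref{WT} and \eqref{crude}. Thus $D_N$ is positive recurrent.

Finally, fix one value $\eta_0$ and put $N_0=N(\eta_0)$. Given $\delta$, choose $\eta$ so that $(w_i+\eta)/c\le(1+\delta)w_i/(1-\rho)$ for all $i$. On $V\times\Y$ we have $\Lambda\le\sum_i(w_i+\eta)L_i$, so the mean time to reach $D_{N(\eta)}$ is at most the first term in \eqref{hit}. By \eqref{bound} for $\eta_0$, the mean time to reach $D_{N_0}$ from there is bounded.
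\end{proof}

\begin{proof}[Proof of Lemma \ref{onestep}]
We omit the index $i$ and fix $\delta>0$. As is usual in averaging arguments, we first solve the Poisson equation approximately. For bounded $k$, the bounded function $g=J^{-1}\sum_{j<J}\sum_{t<j}Q^tk$ satisfies
\[
g-Qg=k-J^{-1}\sum_{j<J}Q^jk,
\]
and the right side tends to $k-\pi k$ in $L^1(\pi)$ as $J\to\infty$. Apply this to a truncation of $f-u$, and recall that $\pi(f-u)<0$. We obtain a bounded $g$ and a function $q\ge0$, at most a multiple of $F$, such that
\begin{equation}\label{poisson}
f-u\le g-Qg+q,\qquad\pi q\le\delta.
\end{equation}

Next fix an integer $n\ge2$. By dominated convergence, we can choose successively $K_0\ge1$ and $K_k\ge nK_{k-1}$, $k=1,\ldots,n+1$, so that $h(\cdot,K_0)$ and each $r^{(k)}=r(\cdot,K_{k-1},K_k)$ have $\pi$-mean at most $1/n$. Let
\[
\psi_k(l)=(l-K_k)^+,\qquad\Psi=\frac1n\sum_{k=1}^n\psi_k,\qquad a(l)=\frac1n\sum_{k=1}^n\I(l\ge K_k).
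\]
We bound the one-step drift of $\psi_k(L)$ from a state with $L(y)=l$.
\begin{itemize}
\item If $l\le K_{k-1}$, it is at most $u(x)+r^{(k)}(x)$, by C2.
\item If $l\ge K_{k+1}$, put $\theta=K_k/l\le1/n$. For all $l'\ge0$,
\[
\psi_k(l')-\psi_k(l)\le(1-\theta)(l'-l)+\theta(l'-l)^+.
\]
This is an equality for $l'\ge l$, and follows from convexity and $\psi_k(0)=0$ for $l'<l$. So the drift is at most $f(x)+h(x,K_0)+2F(x)/n$.
\item There remain at most two values of $k$. For them the drift is at most $F(x)$, which exceeds each of $f(x)$ and $u(x)$ by at most $2F(x)$.
\end{itemize}
Put $e=h(\cdot,K_0)+n^{-1}\sum_{k=1}^nr^{(k)}+6F/n$, so that $\pi e\le(2+6\pi F)/n$. Averaging over $k$ and using \eqref{poisson}, we find
\begin{equation}\label{Psi}
\begin{split}
\E_z\Psi(L^1)-\Psi(l)&\le a(l)f(x)+(1-a(l))u(x)+e(x)\\
&\le(u+q+e)(x)+a(l)(g-Qg)(x).
\end{split}
\end{equation}

The last term contributes little, because $a^t=a(L^t)$ varies slowly. Indeed, the levels $K_k$ are at least $1$ apart, so $(a^{t+1}-a^t)^+\le(1+(L^{t+1}-L^t)^+)/n$, which has conditional mean at most $2F(X^t)/n$. As $0\le a\le1$, \eqref{WT} gives for $z\in V\times\Y$
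\[
\E_z\sum_{t<T}|a^{t+1}-a^t|\le1+2\E_z\sum_{t<T}(a^{t+1}-a^t)^+\le1+4bT/n.
\]
Using A2 to replace $Qg(X^t)$ by $g(X^{t+1})$, and then summing by parts, we obtain
\[
\E_z\sum_{t<T}a^t\,(g-Qg)(X^t)\le\sup|g|\Big(3+\frac{4bT}n+\E_z\sum_{t<T}\gamma(|Y^t|)\Big).
\]
Also $L^T-L^0\le\Psi(L^T)-\Psi(L^0)+K_n$, since $l-K_n\le\Psi(l)\le l$. Summing \eqref{Psi} over time and applying Lemma \ref{env} and \eqref{adm}, we conclude that
\[
L^T-L^0\preceq\beta+\delta+\big(2+6\pi F+4b\sup|g|\big)/n.
\]
The function $g$ does not depend on $n$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Sharpness of the criterion}

No knowledge of the environment, or of the shapes of the functions $f_i$ and $u_i$, allows condition \eqref{rho} to be relaxed.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] Let $Q$ and $V$ satisfy A1. Let $f_i$ and $u_i\ge0$ be any bounded functions with $\varepsilon_i=-\pi f_i>0$, and put $\beta_i=\pi u_i$. If $\rho\ge1$, there is a chain with autonomous environment $Q$ that satisfies A, B, C1, C2 and \eqref{L1} with these data, and for which $|Y^t|\to\infty$ with positive probability from some state. In particular, no set $D_N$ is recurrent.
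\item[(b)] Let $\varepsilon_i>0$ and $\beta_i\ge0$ be any numbers with $\rho<1$. There is a chain satisfying A, B, C1 and \eqref{L1} for which none of the coefficients $\big((1-\rho)(\beta_i+\varepsilon_i)\big)^{-1}$ in \eqref{hit} can be reduced.
\end{itemize}
\end{theorem}

\begin{proof}
We start with (b), whose construction is a simple version of that for (a). As before, $w_i=1/(\beta_i+\varepsilon_i)$. Let $\X$ be a single point, $\Y=[0,\infty)^M$ with unit vectors $e_i$, and $L_i(y)=y_i$. From a state $(\ell/w_j)e_j$ with $\ell\ge2$, put $\ell'=\ell+\rho-1$. Move to $(\ell'/w_i)e_i$ with probability $w_i\beta_i/\ell'$ for each $i\ne j$, and to $(\ell'/w_j)e_j$ otherwise. Coordinate $i\ne j$ has drift $\beta_i$, and coordinate $j$ has drift $-\varepsilon_j$ by \eqref{weights}. From all other states, replace each $y_i$ by $(y_i-\varepsilon_i)^+$.

Then B holds with $f_i=-\varepsilon_i$ and $h_i(l)=(\beta_i+\varepsilon_i)\I(l<\varepsilon_i)$. Condition C1 holds since the drift of $y_i$ never exceeds $\beta_i$. The drifts and the mean upward increments are bounded, which gives \eqref{L1}. On the axes, $\sum_iw_iY_i^t$ falls by exactly $1-\rho$ per step until it is below $2$. So from $y_je_j$ we have $\sigma_N\ge w_jy_j/(1-\rho)-O(1)$ as $y_j\to\infty$. This proves (b).

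For (a), multiply all $u_i$ by a common factor in $(0,1]$ to make $\rho=1$. This only strengthens C1 and C2. With the resulting weights, the bounded functions
\[
c_j=w_jf_j+\sum_{i\ne j}w_iu_i
\]
have $\pi c_j=0$, by \eqref{weights}. Fix $X^0=x_0\in V$. By the ergodic theorem and Egorov's theorem, there are numbers $d_t=o(t)$ such that the event
\[
G=\Big\{\Big|\sum_{k<t}c_j(X^k)\Big|\le d_t\ \text{ for all }t\ge0\text{ and all }j\Big\}
\]
has positive probability. Let $\ell_t$ be a constant plus the least concave majorant of $\sqrt{t(1+d_t)}$. The latter sequence is $o(t)$, and hence so is its majorant. Therefore
\begin{equation}\label{ell}
\ell_t\uparrow\infty,\qquad\ell_{t+1}-\ell_t\downarrow0,\qquad d_t/\ell_t\to0.
\end{equation}
Choose the constant so that $\ell_t\ge2d_t$ for all $t$ and $\ell_0>2\sum_iw_i\sup u_i$.

The space $\Y$ consists of \emph{active} states $(t,v,j)$ and \emph{passive} states $(l,j)$, where $t\in\mathbb Z_+$, $v\in[-d_t,d_t]^M$, $l\ge0$ and $1\le j\le M$. In both kinds of state $L_i=0$ for $i\ne j$, while
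\[
L_j(t,v,j)=(\ell_t+v_j)/w_j,\qquad L_j(l,j)=l.
\]
Given $(x,y)$, we draw $X^1$ from $Q(x,\cdot)$, and draw $Y^1$ independently as follows. Suppose that $y=(t,v,j)$ and that $v'=v+(c_1(x),\ldots,c_M(x))$ lies in $[-d_{t+1},d_{t+1}]^M$. Then $Y^1=(t+1,v',i)$ with probability $w_iu_i(x)/(\ell_{t+1}+v'_i)$ for each $i\ne j$, and $Y^1=(t+1,v',j)$ otherwise. In all other cases $Y^1=((L_j(y)-C_0)^+,j)$, where $C_0=\max_i\sup|f_i|$.

In a transition of the first type, $\E_zL_i^1=u_i(x)$ for $i\ne j$, and
\begin{align*}
w_j\E_z(L_j^1-L_j^0)&=\ell_{t+1}-\ell_t+c_j(x)-\sum_{i\ne j}w_iu_i(x)\frac{\ell_{t+1}+v'_j}{\ell_{t+1}+v'_i}\\
&=w_jf_j(x)+(\ell_{t+1}-\ell_t)+\sum_{i\ne j}w_iu_i(x)\frac{v'_i-v'_j}{\ell_{t+1}+v'_i}.
\end{align*}
Each of the last fractions is at most $4d_{t+1}/\ell_{t+1}$ in absolute value. Since $w_jL_j\le3\ell_t/2$, large values of $L_j$ require large $t$. By \eqref{ell}, the drift of $L_j$ is thus bounded, and equals $f_j(x)+o(1)$ uniformly as $L_j\to\infty$. In a transition of the second type no coordinate increases, and the drift of $L_j$ is $-C_0\le f_j(x)$ once $L_j\ge C_0$. Hence B holds with bounded functions $h_i$ that do not depend on $x$.

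The upward jumps of the current coordinate $L_j$ are bounded by a constant $C_1$, and each other coordinate jumps from zero with mean at most $u_i(x)$. As the drifts are bounded, \eqref{L1} follows. So does C2, with a large constant $F$ and $r_i=F\,\I(K<N+C_1)$. Condition A is clear, and Lemma \ref{onestep} gives C1.

Start from $Y^0=(0,0,1)$. On $G$ all transitions are of the first type, and so $|Y^t|\ge\ell_t/(2\max_iw_i)\to\infty$.
\end{proof}

\section{Stability of parallel queues with state-dependent arrivals}

Consider $M$ queues in slotted time, with lengths
\[
Y_i^{t+1}=(Y_i^t-\zeta_i^t)^++\xi_i^t,\qquad\zeta_i^t\in\{0,1\},\quad\xi_i^t\in\mathbb Z_+.
\]
Take $\Y=\mathbb Z_+^M$ and $L_i(y)=y_i$. Given the past, the joint law of the arrivals $\xi_i^t$, the services $\zeta_i^t$ and $X^{t+1}$ may be any function of $Z^t$ such that conditions A hold and
\[
\E_{x,y}\xi_i^0\le\lambda_i(x)\le F(x)-2,\qquad\E_{x,y}\zeta_i^0\ge\mu_i(x)\ \text{ if }y_i>0,
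\]
where $0\le\mu_i\le1$. Call queue $i$ \emph{regular} if, for each $x$ and $N$, the laws of $\xi_i^0$ from the states $(x,y)$ with $y_i\le N$ are uniformly integrable. Let $J$ be the set of the other queues. The next theorem shows that, in the worst case, the queues in $J$ behave as if they shared a single server.

\begin{theorem}\label{queues}
\begin{itemize}
\item[(a)] The set $D_N$ is positive recurrent for large $N$ if
\[
\pi\lambda_i<\pi\mu_i\ \text{ for all }i,\qquad\text{and}\qquad\sum_{i\in J}\frac{\pi\lambda_i}{\pi\mu_i}<1.
\]
\item[(b)] Let $\X$ be a single point and $\zeta_i^t\equiv1$. For any $\lambda_i\in(0,1)$ with $\sum_i\lambda_i\ge1$, there are arrival laws with conditional means exactly $\lambda_i$ for which the mean return time to the empty state is infinite.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of stability]
Condition B holds with $f_i=\lambda_i-\mu_i$ and $h_i(x,l)=\I(l<1)$. For a regular queue, C2 holds with $u_i=0$ and $r_i=\sup_{y:\,y_i\le N}\E_{x,y}(\xi_i^0+N-K)^+$. For $i\in J$ it holds with $u_i=\lambda_i$ and $r_i=0$, and then $\beta_i/(\beta_i+\varepsilon_i)=\pi\lambda_i/\pi\mu_i$. Theorem \ref{main} gives (a).
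\end{proof}

\begin{proof}[Proof of instability]
Put $\lambda=\sum_i\lambda_i$, $n=\max_iy_i$ and $B=(n+M)^2$. In state $y$, let at most one batch arrive. It has size $B$, and comes to queue $i$ with probability $\lambda_i/B$. For $n\ge2$, the next maximum $n'$ equals $n-1$ if there is no batch, and lies in $[B,B+n]$ otherwise. Therefore $\E_y|n'-n|\le1+\lambda$ and, as $\lambda\ge1$,
\[
\E_y(n'-n)\ge-1+\frac{\lambda(B-n)}B\ge-\frac1n,\qquad
\E_y\log\frac{n'}n\le-\frac1n+\frac{\lambda\log(2B)}B.
\]
The last expression is at most $-1/(2n)$ for all $n$ above some integer $N\ge2$.

Let $R(n)=n-2\log n$, which is strictly increasing and $1$-Lipschitz on $[2,\infty)$. Start with $n>N$, and let $\sigma$ be the first time that the maximum equals $N$. Up to time $\sigma$, the sequence $R(\max_iY_i^t)$ is a submartingale with bounded conditional mean absolute increments. If $\E_y\sigma$ were finite, optional stopping would give $R(N)\ge R(n)$, which is false. Hence $\E_y\sigma=\infty$. Successive batches lead from the empty state to such a state $y$ with positive probability, and (b) follows.
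\end{proof}

\begin{remark}
Part (a) applies to the two-protocol wireless network of \cite[Section 3.1]{FST}, with $M\ge2$ stations, scheduled (red) traffic of rate $\lambda_R<1$ and ALOHA probability $p$. Let $X$ consist of the red queues and the number of the scheduled station, and let $Y$ consist of the ALOHA (green) queues. This environment is periodic, which we allow. In equilibrium, the scheduled red queue is non-empty with probability $\lambda_R$ \cite[Appendix B]{FST}. Taking for $\mu_i(x)$ the success probability when all green queues are non-empty, we get
\[
\pi\mu_i=\lambda_R\frac{M-1}M\,p(1-p)^{M-2}+(1-\lambda_R)\,p(1-p)^{M-1}.
\]
For i.i.d.\ green arrivals of rate $\lambda_G/M$ per station, this is the stability condition of \cite[Theorem 3]{FST}. Theorem \ref{queues} extends it to green traffic that depends on the whole state of the network.
\end{remark}

\section*{Appendix}

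\begin{proof}[Proof of \eqref{cesaro}]
Here all expectations refer to the $Q$-chain. For a probability measure $\nu$, let $d_T(\nu)=\|\sum_{t<T}(\nu Q^t-\pi)\|$. This is convex in $\nu$, and is $o(T)$ for each fixed $\nu$. Put $e_T=\sup_{x\in V}d_T(\delta_x)$ and $s_0=\sup_{x\in V}\E_x\tau$. Shifting a time window by a stopping time $\kappa$ changes at most $2\kappa$ of its terms. So if $\nu'$ is the law of $X^\kappa$ under $\P_\nu$, then $d_T(\nu)\le d_T(\nu')+2\E_\nu\kappa$.

For $x\in V$, write $Q^m(x,\cdot)=\alpha\varphi+(1-\alpha)\nu_x$. The first visit to $V$ at or after time $m$ comes no later than the $m$th return. Hence the mean hitting time of $V$ from $\nu_x$ is at most $ms_0/(1-\alpha)$. It follows that
\[
d_T(\delta_x)\le2m+\alpha d_T(\varphi)+(1-\alpha)e_T+2ms_0.
\]
Taking the supremum over $x\in V$ gives $e_T\le d_T(\varphi)+2m(1+s_0)/\alpha=o(T)$.
\end{proof}

\end{document}
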